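# A short proof of the uniform spectral decomposition of spin-weighted spheroidal wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Smoller proved that the spin-weighted spheroidal wave operator has a complete spectral decomposition which is uniformly bounded when the aspherical parameter ranges over a horizontal strip. We give a short proof of a stronger statement. All blocks after the first can be taken one-dimensional, and there are no Jordan chains at all when the parameter is large. Everything follows from one inequality for a single eigenfunction, $\int|\Theta|^2\le C\,|\int\Theta^2|$.

## 1. Introduction and results

Fix $s,k$ with $2s\in\mathbb N_0$ and $k-s\in\mathbb Z$, and fix $c>0$. On $\mathcal H=L^2((0,\pi),\sin u\,du)$ consider

$$
A_\Omega=-\frac1{\sin u}\,\partial_u\sin u\,\partial_u+q^2,\qquad q=\Omega\sin u+\frac{k-s\cos u}{\sin u},\qquad \Omega\in\mathbb C,
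$$

with the boundary condition that functions have finite limits at $0$ and $\pi$.

The self-adjoint realization of $A_0$ with this boundary condition is classical. The spin-weighted spherical harmonics form an orthonormal eigenbasis [8], with simple eigenvalues

$$
l(l+1)-s^2,\qquad l=l_0,\,l_0+1,\dots,\qquad l_0=\max(|k|,s).
$$

On the same domain, $A_\Omega=A_0+B_\Omega$, where $B_\Omega=2\Omega(k-s\cos u)+\Omega^2\sin^2u$ is bounded. So $A_\Omega$ has compact resolvent. Its eigenfunctions are the nonzero bounded solutions of the differential equation.

**Theorem 1.** *There are an integer $N\ge1$ and a constant $C$, depending only on $s,k,c$, such that for every $\Omega$ with $|\operatorname{Im}\Omega|\le c$ there are operators $Q_0,Q_1,\dots$ on $\mathcal H$ with the following properties.*

1. *The image of $Q_0$ is an $N$-dimensional invariant subspace of $A_\Omega$.*
2. *For $n\ge1$, the image of $Q_n$ is a one-dimensional eigenspace of $A_\Omega$.*
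3. *$\|Q_n\|\le C$ for all $n\ge0$.*
4. *$Q_nQ_{n'}=\delta_{nn'}Q_n$ for all $n,n'\ge0$.*
5. *$\sum_{n\ge0}Q_n=1$, with strong convergence.*

We deduce this from the following estimate.

**Theorem 2.** *There are constants $R,C_0$, depending only on $s,k,c$, such that if $|\operatorname{Im}\Omega|\le c$, $A_\Omega\Theta=\lambda\Theta$ and $|\lambda|+|\Omega|\ge R$, then*

$$
\int_0^\pi|\Theta|^2\sin u\,du\le C_0\,\Big|\int_0^\pi\Theta^2\sin u\,du\Big|.
$$

### Previous results

Stewart [13] proved a weak form of completeness for fixed complex $\Omega$. For bounded $\Omega$, Theorem 1 is standard perturbation theory [10, V.4.5], so the issue is uniformity as $|\operatorname{Re}\Omega|\to\infty$. Finster and Schmid [2] treated $s=0$ in the shrinking region $|\operatorname{Im}\Omega|<c/(1+|\operatorname{Re}\Omega|)$.

The best previous result on a full strip is due to Finster and Smoller [5, Theorem 1.1], who applied it to the Kerr black hole in [6]. It is Theorem 1 with "at most two-dimensional invariant subspace" in item 2. I know of no proof other than theirs. It uses the Riccati estimates of [3, 4], separate WKB, Airy and parabolic cylinder cases, osculating circles and their $\lambda$-derivatives, bounds on Green's functions, and a homotopy along which the eigenvalues are tracked.

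### What is new

Theorem 2 is new, as are the rank-one conclusion in Theorem 1 and the algebraic simplicity of *all* eigenvalues for $|\Omega|\ge R$ in the strip. The main contribution is the simpler proof. It needs no uniform eigenvalue gaps or resolvent bounds and no connection formulas at turning points, and it uses no result from [2–6].

The idea is as follows. The potential has two wells. In each well, $\int\Theta^2$ is asymptotically a positive multiple of the squared amplitude of $\Theta$ at the adjacent pole. The two contributions could cancel, but the Teukolsky–Starobinsky identity forces them to have the same phase.

That identity is due to [12, 14], and to [9] for general spin. We include a proof by differentiating a confluent Heun equation, an idea of Fiziev [7]. Casals and Ottewill [1] used the identity to compare the two pole amplitudes for a fixed mode and large real $\Omega$. The use of the flux identity (11) to control imaginary parts is taken from [5].

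Besides basic operator and ODE theory, we quote only textbook facts about Bessel and Laguerre functions [11], stated where they are used.

## 2. Theorem 2 implies Theorem 1

**Simple eigenvalues.** We use the bilinear form $(f,g)=\int_0^\pi fg\sin u\,du$, for which $A_\Omega$ is symmetric. Each eigenspace is one-dimensional, because the solution bounded at $u=0$ is unique up to a factor (see Section 3).

Let $\lambda$ be an eigenvalue with $|\lambda|+|\Omega|\ge R$ and eigenfunction $\Theta$. If $\Theta=(A_\Omega-\lambda)f$, then $(\Theta,\Theta)=(f,(A_\Omega-\lambda)\Theta)=0$, contradicting Theorem 2. So $\lambda$ is algebraically simple. Its Riesz projection is also symmetric for the bilinear form, and therefore

$$
\mathcal P_\lambda f=\frac{(f,\Theta)}{(\Theta,\Theta)}\,\Theta,\qquad \|\mathcal P_\lambda\|=\frac{\|\Theta\|^2}{|(\Theta,\Theta)|}\le C_0. \tag{1}
$$

**Large circles.** For $l\in\{l_0+1,l_0+2,\dots\}$ let $\Gamma_l$ be the circle $|\lambda+s^2|=l^2$. Let $\Pi_l(\Omega)$ be the Riesz projection for the eigenvalues of $A_\Omega$ inside it. Then $\Pi_l(0)$ is orthogonal, has rank $l-l_0$, and tends strongly to $1$.

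If $|\xi|=l^2$ and $x$ is an eigenvalue of $A_0+s^2$, then $|\xi-x|\ge|l^2-x|\ge l$, and hence also $|\xi-l^2|\le2|\xi-x|$. So for $\lambda\in\Gamma_l$,

$$
\delta(\lambda):=\operatorname{dist}(\lambda,\operatorname{spec}A_0)\ge\max\big(l,\tfrac12|\lambda+s^2-l^2|\big).
$$

For $l\ge2\|B_\Omega\|$, the Neumann series shows that $\Gamma_l$ lies in the resolvent set of $A_\Omega$ and that

$$
\|\Pi_l(\Omega)-\Pi_l(0)\|\le\frac1{2\pi}\oint_{\Gamma_l}\frac{2\|B_\Omega\|}{\delta(\lambda)^2}\,|d\lambda|\le\frac{C\|B_\Omega\|}{l}. \tag{2}
$$

Once the right side is less than $1$, the projection $\Pi_l(\Omega)$ has rank $l-l_0$ and norm at most $2$. Fix $l_*$ so large that this holds at $l=l_*$ for all $|\Omega|\le R$, and that $l_*^2-s^2\ge R$. Put $N=l_*-l_0$.

**The decomposition.** List the eigenvalues $\lambda_1,\lambda_2,\dots$ of $A_\Omega$ with algebraic multiplicity, in order of nondecreasing $|\lambda+s^2|$. Let $Q_0$ be the Riesz projection for $\lambda_1,\dots,\lambda_N$, and let $Q_n$ be the one for $\lambda_{N+n}$.

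- If $|\Omega|\ge R$, then (1) applies to every eigenvalue. In particular $\|Q_0\|\le NC_0$.
- If $|\Omega|<R$, then $Q_0=\Pi_{l_*}(\Omega)$, and (1) applies to all remaining eigenvalues.

This proves items 1–4. For fixed $\Omega$ and large $n$ we have $Q_0+\dots+Q_n=\Pi_{l_*+n}(\Omega)$, which tends strongly to $1$ by (2). ∎

The rest of the paper proves Theorem 2.

## 3. The Teukolsky–Starobinsky identity

In Sections 3–5 we regard $\Theta$ as a function of $z=\sin^2(u/2)\in(0,1)$, so that $\sin u\,du=2\,dz$. Put

$$
\sigma=z(1-z),\qquad \mu=k-s,\qquad \nu=k+s.
$$

Both $\mu$ and $\nu$ are integers. The eigenvalue equation reads

$$
(\sigma\Theta')'+\Big(\lambda-\frac{(4\Omega\sigma+k-s\sigma')^2}{4\sigma}\Big)\Theta=0. \tag{3}
$$

The point $z=0$ is regular singular with exponents $\pm|\mu|/2$. The solutions bounded there form a one-dimensional space, and they have the form $z^{|\mu|/2}$ times a function holomorphic in $|z|<1$. The reflection $z\mapsto1-z$ replaces $s$ by $-s$ in (3), and so exchanges $\mu$ and $\nu$.

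**Lemma 3.** *Let $G_s=e^{-2\Omega z}z^{(k-s)/2}(1-z)^{-(k+s)/2}$. For every eigenfunction $\Theta$ there is $\tau\in\mathbb C$ with*

$$
(\mathcal T\Theta)(z):=G_{-s}\,\partial_z^{2s}\big(\Theta/G_s\big)=\tau\,\Theta(1-z).
$$

*Proof.* Substitute $\Theta=G_sF$ in (3), using $\sigma G_s'/G_s=\frac12(k-s\sigma')-2\Omega\sigma$. For either sign of $s$ this gives

$$
\sigma F''+X_sF'+Y_sF=0,
$$

where

$$
X_s=k+(1-s)\sigma'-4\Omega\sigma,\qquad Y_s=\lambda+s-4\Omega k+2\Omega(2s-1)\sigma'.
$$

Differentiate $j=2s$ times. Since $\sigma''=-2$, the coefficients of $F^{(j+1)}$, $F^{(j)}$ and $F^{(j-1)}$ are

$$
X_s+j\sigma'=X_{-s},\qquad Y_s+jX_s'+\tbinom j2\sigma''=Y_{-s},\qquad jY_s'+\tbinom j2X_s''=0,
$$

and no lower derivatives occur. So $\mathcal T\Theta$ solves (3) with $-s$ in place of $s$, as does $\Theta(1-z)$.

It remains to see that $\mathcal T\Theta$ is bounded at $z=0$. There $F$ is holomorphic and $G_{-s}\sim z^{\nu/2}$, which settles the case $\nu\ge0$. If $\nu<0$, then $F$ vanishes to order $-\mu$, so $F^{(2s)}=O(z^{-\nu})$. ∎

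## 4. Rescaling at the poles

Suppose Theorem 2 is false. Then there is a sequence of parameters $\Omega$ in the strip, with eigenvalues $\lambda$ and eigenfunctions $\Theta$, such that

$$
w:=|\lambda|+|\Omega|\to\infty,\qquad \frac{(\Theta,\Theta)}{\|\Theta\|^2}\to0. \tag{4}
$$

We suppress the index and pass to subsequences freely.

Write $b=\operatorname{Im}\Omega$ and $q=q_0+ib\sin u$ with $q_0$ real. Integration by parts gives $\lambda\|\Theta\|^2=\|\partial_u\Theta\|^2+\int q^2|\Theta|^2\sin u\,du$. Taking real and imaginary parts, we get

$$
\|q_0\Theta\|^2\le(\operatorname{Re}\lambda+c^2)\|\Theta\|^2,\qquad |\operatorname{Im}\lambda|\le2c\sqrt{\operatorname{Re}\lambda+c^2}. \tag{5}
$$

We may therefore assume that

$$
\Omega/w\to\omega\in\mathbb R,\qquad \lambda/w\to1-|\omega|.
$$

Put $z=\zeta/w$ in (3) and divide by $w$. The limiting equation has real coefficients:

$$
(\zeta f')'+\Big(1-|\omega|-\frac{(4\omega\zeta+\mu)^2}{4\zeta}\Big)f=0. \tag{6}
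$$

Fix a real nonzero solution $f_0$ of (6) that is bounded at $0$. Define $f_1$ in the same way with $\nu$ in place of $\mu$. Then there are nonzero complex numbers $a_0,a_1$, varying along the sequence, such that

$$
a_0^{-1}\,\Theta(\zeta/w)\to f_0(\zeta),\qquad a_1^{-1}\,\Theta(1-\zeta/w)\to f_1(\zeta). \tag{7}
$$

The convergence is locally uniform on $[0,\infty)$, and all derivatives converge locally uniformly on $(0,\infty)$.

This is the continuous dependence of Frobenius solutions on the coefficients. Indeed, after the factor $\zeta^{|\mu|/2}$ is removed, the rescaled equation has the form $\zeta y''+(|\mu|+1+\zeta\beta_1)y'+\beta_0y=0$. The functions $\beta_0,\beta_1$ are holomorphic in $|\zeta|<w$ and converge locally uniformly in $\mathbb C$. Hence so does the power series solution with $y(0)=1$.

Now introduce the formally transposed operators

$$
D=e^{-2\omega\zeta}\zeta^{\nu/2}\,\partial_\zeta^{2s}\,e^{2\omega\zeta}\zeta^{-\mu/2},\qquad D^{\mathsf t}=e^{2\omega\zeta}\zeta^{-\mu/2}\,(-\partial_\zeta)^{2s}\,e^{-2\omega\zeta}\zeta^{\nu/2}.
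$$

By (7) and the definition of $G_{\pm s}$, for fixed $\zeta,\xi>0$,

$$
(\mathcal T\Theta)(\zeta/w)=w^sa_0\big(Df_0(\zeta)+o(1)\big),\qquad (\mathcal T\Theta)(1-\xi/w)=w^sa_1\big(D^{\mathsf t}f_1(\xi)+o(1)\big).
$$

Lemma 3 implies $(\mathcal T\Theta)(\zeta/w)\,\Theta(\xi/w)=\Theta(1-\zeta/w)\,(\mathcal T\Theta)(1-\xi/w)$. This links the two amplitudes:

$$
a_0^2\,\big(Df_0(\zeta)\,f_0(\xi)+o(1)\big)=a_1^2\,\big(f_1(\zeta)\,D^{\mathsf t}f_1(\xi)+o(1)\big). \tag{8}
$$

We derive a contradiction separately for $\omega\ne0$ and $\omega=0$.

## 5. The case $\omega\neq0$

Normalize $w\int_0^1|\Theta|^2dz=1$. By (7), $a_0$ and $a_1$ are bounded, so we may assume they converge to $\hat a_0$ and $\hat a_1$.

Since $q_0^2\ge4(\operatorname{Re}\Omega)^2\sigma-Cw$, inequality (5) gives $w^2\int_0^1\sigma|\Theta|^2dz\le C_\omega$. Hence $w\int_{L/w}^{1-L/w}|\Theta|^2dz\le 2C_\omega/L$ for each $L>0$, so no mass is lost in the limits (7). Together with (4), this yields

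$$
\int_0^\infty\big(|\hat a_0f_0|^2+|\hat a_1f_1|^2\big)\,d\zeta=1,\qquad \int_0^\infty\big((\hat a_0f_0)^2+(\hat a_1f_1)^2\big)\,d\zeta=0. \tag{9}
$$

As $f_0,f_1$ are real, (9) forces $\hat a_0\hat a_1\ne0$ and $f_0,f_1\in L^2(0,\infty)$.

Equation (6) is the radial harmonic oscillator equation. Its square-integrable solutions bounded at $0$ are Laguerre functions, of the form $\zeta^{|\mu|/2}e^{-2|\omega|\zeta}$ times a polynomial. Consider the entire functions

$$
F_0=e^{2\omega\zeta}\zeta^{-\mu/2}f_0,\qquad F_1=e^{-2\omega\zeta}\zeta^{\nu/2}f_1.
$$

One of them is a polynomial, and the other is $e^{-4|\omega|\zeta}$ times a nonzero polynomial. In particular, $Df_0$ and $D^{\mathsf t}f_1$ are not both zero. So the limit of (8) gives a constant $\kappa\ne0$ with

$$
\hat a_0^2\,Df_0=\kappa f_1,\qquad \hat a_1^2\,D^{\mathsf t}f_1=\kappa f_0.
$$

The orders of vanishing of $F_0$ and $F_1$ at $0$ add up to at least $\nu-\mu=2s$. We can therefore integrate $\int_0^\infty F_1F_0^{(2s)}$ by parts $2s$ times without boundary terms, obtaining $\int f_1\,Df_0=\int f_0\,D^{\mathsf t}f_1$. Thus

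$$
\hat a_0^2\int_0^\infty f_0^2=\hat a_1^2\int_0^\infty f_1^2\ne0,
$$

which contradicts (9).

## 6. The case $\omega=0$

Now (6) is Bessel's equation, and we take $f_0=J_\mu(2\sqrt\zeta)$ and $f_1=J_\nu(2\sqrt\zeta)$. The recurrences

$$
\partial_\zeta\big(\zeta^{\pm j/2}J_j(2\sqrt\zeta)\big)=\pm\,\zeta^{(\pm j-1)/2}J_{j\mp1}(2\sqrt\zeta)
$$

give $Df_0=(-1)^{2s}f_1$ and $D^{\mathsf t}f_1=(-1)^{2s}f_0$. So (8) says that $a_1^2/a_0^2\to1$.

Normalize $a_0=\sqrt{\pi/2}$, return to the variable $u$, and put $\phi=\sqrt{\sin u}\,\Theta$. Along a subsequence, (7) becomes

$$
w^{1/4}\phi\Big(\frac y{\sqrt w}\Big)\to\sqrt{\frac{\pi y}2}\,J_\mu(y),\qquad w^{1/4}\phi\Big(\pi-\frac y{\sqrt w}\Big)\to\pm\sqrt{\frac{\pi y}2}\,J_\nu(y). \tag{10}
$$

Put $\alpha=|\Omega|$, and define real numbers $E,\gamma$ by $E+i\gamma=\lambda-2\Omega(k+ib)$. Then $E/w\to1$ and $\alpha/E\to0$. Since $\Omega^2=\alpha^2+2ib\Omega$, the eigenvalue equation becomes

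$$
\phi''+Z\phi=W\phi,\qquad Z=Z_0+i\gamma+r,
$$

with

$$
Z_0=E-\alpha^2\sin^2u,\qquad r=2\Omega(s+ib\cos u)\cos u,\qquad W=\frac{(k-s\cos u)^2-\frac14}{\sin^2u}-\frac14.
$$

The flux $\operatorname{Im}(\bar\phi\phi')$ vanishes at both poles and has derivative $-\operatorname{Im}Z\,|\phi|^2$. Hence

$$
\int_0^\pi\operatorname{Im}Z\,|\phi|^2\,du=0, \tag{11}
$$

and in particular $|\gamma|\le\sup|r|\le C\alpha$.

**Conventions.** Let $L$ be a large constant, fixed at the end. Estimates hold once $L$ is large and $w$ is large depending on $L$. Constants $C$, and those in $O(\cdot)$, depend only on $s,k,c$, while $C_L$ may also depend on $L$. The reflection $u\mapsto\pi-u$ preserves $Z_0$ and $\gamma$. So by (10), each estimate proved for $\phi(u)$ on $(0,\pi/2]$ has a counterpart for $\pm\phi(\pi-u)$.

### Step 1. The oscillatory interval

Let $u_*$ be the largest $u\le\pi/2$ with $Z_0(u)\ge0$. Either $u_*=\pi/2$ or $\sin u_*=\sqrt E/\alpha$, so $u_*\sqrt E\to\infty$.

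On $[0,u_*)$ put $p=\sqrt{Z_0}$ and $t=u_*-u$. Then

$$
\frac{p^2}{\sin^2t}=\frac{Z_0(u_*)}{\sin^2t}+\alpha^2\big(\sin2u_*\cot t-\cos2u_*\big).
$$

Thus, as functions of $u$, *$p$ is nonincreasing and $p/\sin t$ is nondecreasing*. The latter starts at the value $\sqrt E/\sin u_*\ge\alpha$. Consequently

$$
|p'|\le\frac pt,\qquad \alpha\le\frac{2p}t,\qquad p\ge\sqrt E\,\frac t{u_*}. \tag{12}
$$

Put $u_0=L/\sqrt w$. The product $pt$ decreases from $u_*\sqrt E$ to $0$. Let $u_1$ be the point where $pt=L$, and let $p_1,t_1$ be the values of $p,t$ there. We have $u_0/u_*\to0$, and the last inequality in (12) gives $t_1/u_*\to0$. Define

$$
I=[u_0,u_1],\qquad T=\int_I\frac{du}p.
$$

We will show that $\int_0^\pi\phi^2$ is close to $T$, while $\int_0^\pi|\phi|^2=O(T)$.

On $I$ we have $p\le p_1\sin t/\sin t_1\le p_1t/t_1$, and so

$$
p_1^2\,T\ge L\log\frac{u_*-u_0}{t_1}\to\infty. \tag{13}
$$

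Also, $\alpha\cos u/p$ is the derivative of $\arcsin(\alpha\sin u/\sqrt E)$. Therefore

$$
T\alpha\cos u_1\le\int_I\frac{\alpha\cos u}p\,du\le\frac\pi2. \tag{14}
$$

### Step 2. The Liouville–Green approximation

On $I$ we have $pt\ge L$, so $\alpha\le2p^2/L$ by (12). Since $\gamma,r,r',r''$ are $O(\alpha)$ and $|Z_0''|\le2\alpha^2$, (12) gives

$$
Z=p^2\big(1+O(1/L)\big),\qquad |Z'|\le Cp^2/t,\qquad |Z''|\le Cp^2/t^2.
$$

So the principal square root $P=\sqrt Z$ satisfies

$$
P=p\big(1+O(1/L)\big),\qquad |P'|\le Cp/t\le Cp^2/L,\qquad |P''|\le Cp/t^2. \tag{15}
$$

Put $\psi=P^{1/2}\phi$ and $\chi=\psi'/P=P^{-1/2}\phi'+P'\psi/(2P^2)$. Then

$$
\psi'=P\chi,\qquad \chi'=-P\psi+g\psi,\qquad g=\frac WP-P^{-1/2}\big(P^{-1/2}\big)''.
$$

By (15), $|g|\le Cp^{-1}(u^{-2}+t^{-2})$. We have $p\ge\sqrt E/2$ for $u\le u_*/2$, and $u\ge t$ for $u\ge u_*/2$. Hence

$$
\int_I|g|\,du\le C\Big(\frac1{u_0\sqrt E}+\frac1{p_1t_1}\Big)\le\frac CL.
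$$

As $y\to\infty$, $\sqrt{\pi y/2}\,J_\mu(y)=\cos(y-\frac{\mu\pi}2-\frac\pi4)+O(1/y)$, and this formula may be differentiated once with the same error. Since $p(u_0)/\sqrt w\to1$, (10) gives a *real* number $\theta$ with

$$
(\psi,\chi)(u_0)=(\cos\theta,-\sin\theta)+O(1/L).
$$

Set

$$
S(u)=\theta+\int_{u_0}^uP,\qquad M(u)=\exp\int_{u_0}^u|\operatorname{Im}P|.
$$

Without the term $g\psi$, the propagator of the system from $v$ to $u\ge v$ is the rotation through the complex angle $S(u)-S(v)$. Its norm is at most $M(u)/M(v)$. Duhamel's formula and Gronwall's inequality give $|\psi|+|\chi|\le CM$. Inserting this bound into Duhamel's formula, we obtain on $I$

$$
P^{1/2}\phi=\cos S+O(M/L),\qquad P^{-1/2}\phi'=-\sin S+O(M/L). \tag{16}
$$

### Step 3. The weight $M$ is bounded

Put $T'=\int_Idu/\operatorname{Re}P$, so that $T/2\le T'\le2T$. We have $2\operatorname{Im}P=(\gamma+\operatorname{Im}r)/\operatorname{Re}P$ and $|r|\le C\alpha|\cos u|$. So (14) gives

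$$
2\operatorname{Im}S(u_1)=\gamma T'+O(1),\qquad M(u_1)^2\le Ce^{|\gamma|T'}. \tag{17}
$$

Since $\operatorname{Im}(\overline{\cos S}\,\sin S)=\frac12\sinh(2\operatorname{Im}S)$ and $P/|P|=1+O(1/L)$, (16) yields

$$
\int_0^{u_1}\operatorname{Im}Z\,|\phi|^2\,du=-\operatorname{Im}(\bar\phi\phi')(u_1)=\tfrac12\sinh\big(\gamma T'+O(1)\big)+O\big(e^{|\gamma|T'}/L\big).
$$

Suppose $|\gamma|T$ exceeds a sufficiently large constant depending only on $s,k,c$. Then, for large $L$, this integral is nonzero and has the sign of $\gamma$. By reflection, the same holds for the integral over $[\pi-u_1,\pi]$. On $[u_1,\pi-u_1]$, (14) gives $|r|\le C\alpha\cos u_1\le C/T<|\gamma|$, so $\operatorname{Im}Z$ has the sign of $\gamma$ there too. This contradicts (11).

Hence $|\gamma|T\le C$. By (17), *$M$ and $|\operatorname{Im}S|$ are bounded on $I$, independently of $L$.*

### Step 4. The remaining intervals are negligible

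By (10),

$$
\int_0^{u_0}|\phi|^2\,du\le C_L/w\le C_L\,p_1^{-2}.
$$

We prove the same bound on $[u_1,\pi-u_1]$. There $|W|\le C/u_1^2\le C/t_1^2=Cp_1^2/L^2$, and $\alpha\le2p_1^2/L$. So

$$
\phi''=V\phi,\qquad V=-Z_0+O(p_1^2/L).
$$

Put $u_2=\min(u_*+t_1,\pi/2)$. If $u_*<\pi/2$ and $0<h\le\min(u_*,\frac\pi2-u_*)$, then

$$
\frac{-Z_0(u_*+h)}{Z_0(u_*-h)}=\frac{\sin(2u_*+h)}{\sin(2u_*-h)}=\frac{1+\cot2u_*\tan h}{1-\cot2u_*\tan h}\in\big[\tfrac13,3\big],
$$

because $|\cot2u_*|\le\cot2h\le\frac12\cot h$. Taking $h=u_2-u_*$ gives the following two facts, which hold trivially if $u_*=\pi/2$:

- $|V|\le4p_1^2$ on $[u_1,u_2]$.
- If $u_2<\pi/2$, then $\operatorname{Re}V\ge p_1^2/4$ on $[u_2,\pi-u_2]$.

At $u_1$ we have $p_1|\phi|+|\phi'|\le Cp_1^{1/2}$, by (16) and Step 3. The interval $[u_1,u_2]$ has length at most $2L/p_1$, so Gronwall's inequality gives $p_1|\phi|+|\phi'|\le C_L\,p_1^{1/2}$ on it. Therefore

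$$
\int_{u_1}^{u_2}|\phi|^2\,du\le C_L\,p_1^{-2},\qquad |\phi\phi'|(u_2)\le C_L,
$$

and likewise on the reflected interval. If $u_2<\pi/2$, integration by parts gives

$$
\frac{p_1^2}4\int_{u_2}^{\pi-u_2}|\phi|^2\,du\le\int_{u_2}^{\pi-u_2}\big(|\phi'|^2+\operatorname{Re}V\,|\phi|^2\big)\,du=\Big[\operatorname{Re}(\bar\phi\phi')\Big]_{u_2}^{\pi-u_2}\le C_L.
$$

Thus the integral of $|\phi|^2$ outside $I\cup(\pi-I)$ is at most $C_L\,p_1^{-2}$. By (13), this is $o(T)$ for each fixed $L$.

### Step 5. Conclusion

By (16) and Step 3,

$$
\int_I|\phi|^2\,du\le CT,\qquad \int_I\phi^2\,du=\int_I\frac{1+\cos2S}{2P}\,du+O(T/L).
$$

By (15), $\int_Idu/P=T+O(T/L)$, and

$$
\int_I\frac{\cos2S}P\,du=\Big[\frac{\sin2S}{2P^2}\Big]_{u_0}^{u_1}+\int_I\frac{P'}{P^3}\,\sin2S\,du=O\big(p_1^{-2}+T/L\big).
$$

Using (13), we get $\int_I\phi^2=T/2+O(T/L)$. The interval $\pi-I$ contributes the same main term, because the sign in (10) disappears on squaring. With Step 4, we conclude that

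$$
(\Theta,\Theta)=\int_0^\pi\phi^2\,du=T\big(1+O(1/L)\big),\qquad \|\Theta\|^2=\int_0^\pi|\phi|^2\,du\le CT.
$$

Fix $L$ large enough. Then $|(\Theta,\Theta)|\ge\|\Theta\|^2/(2C)$ for all large $w$, contradicting (4). This proves Theorem 2, and with it Theorem 1. ∎
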